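\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Card}{Card}
\title{The finite codimension basis property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Finite Index Basis Theorem relates the maximal bifix codes of a
uniformly recurrent tree set to the subgroups of finite index of the free
group. We extend it to arbitrary tree sets and to left ideals of the free
group algebra. Let $X$ be a bifix code in a tree set $S$. For each $x\in X$,
choose any linear combination of the prefixes of $x$ with invertible extreme
coefficients. We prove that these elements form a basis of a left ideal of
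codimension $d$ if and only if $X$ is $S$-complete of $S$-degree $d$. Over a
field, all proper left ideals of finite codimension arise in this way exactly
when $S$ is uniformly recurrent. We also extend the theorem on subgroups from
bifix codes to prefix codes, and show that this extension fails for general
codes.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the bases which can be extracted from a tree set (also
called a dendric set). Its starting point is the Finite Index Basis Theorem
of Berth\'e, De Felice, Dolce, Leroy, Perrin, Reutenauer and Rindone
\cite[Theorem 4.4]{FIB}. In a uniformly recurrent tree set $S$, it identifies
the finite $S$-maximal bifix codes of $S$-degree $d$ with the finite bifix
codes which are bases of a subgroup of index $d$ of the free group $F$ on the
alphabet $A$.

That theorem was first obtained for Sturmian sets \cite{Sturm}. It has since
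been adapted to specular sets \cite{Specular}, and Dolce and Perrin \cite{DP}
have shown that a recurrent tree set is always uniformly recurrent. For a
recent application, see \cite{ACG}. All these versions concern subgroups,
bifix codes and recurrent sets. We go beyond each of the three restrictions.

Our main result replaces the relations $x=1$ by linear relations with
arbitrary coefficients. Let $X$ be a bifix code, finite or not, in a tree set
$S$, recurrent or not. For $x\in X$, let $r_x$ be any element of the group
algebra $K[F]$ which is a combination of the prefixes of $x$, the
coefficients of $1$ and $x$ being invertible. We prove that the $r_x$ form a
basis of a left ideal of codimension $d$ if and only if $X$ is $S$-complete
of $S$-degree $d$ (Theorem~\ref{thMain}, the Finite Codimension Basis
Theorem). The choice $r_x=x-1$ gives the theorem of \cite{FIB}, now for all
tree sets (Corollary~\ref{corGroup}). The general case is not a formal
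consequence of this one (Example~\ref{exNotFormal}).

When $S$ is uniformly recurrent and $K$ is a field, every proper left ideal
of finite codimension has exactly one reduced basis of this kind
(Theorem~\ref{thNormal}, the Normal Form Theorem). No other tree set has this
property (Proposition~\ref{propConverse}). Over a field, it is classical that
the left ideals of $K[F]$ are free and obey Schreier's formula
\cite{Cohn,Lewin}. The point here is that the bases lie along the words of
one set of linear complexity, and that their coefficients can be chosen
freely.

The proof does not use return words. We show that the translates in $F$ of
the words of $S$ of a given length form a tree, along which local solutions
of difference equations can be glued. The equations need not even be linear
(Theorem~\ref{thIVT}, the Initial Value Theorem). This tree covers a Rauzy
graph, and its connectedness goes back to \cite{ACT}.

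We then ask how far the bifix condition can be relaxed for subgroups. In a
uniformly recurrent tree set, a finite $S$-maximal \emph{prefix} code of
$S$-degree $d$ is a basis of a subgroup of index $d$ if and only if it has at
most $d(\Card(A)-1)+1$ elements (Theorem~\ref{thPrefix}, the Prefix Basis
Theorem). This describes the case of equality in an inequality of Perrin
\cite{Perrin}. For general codes, both the theorem and the inequality are
false (Example~\ref{exCode}).

Section~\ref{secPrelim} fixes the notation. Section~\ref{secEq} deals with
difference equations, Section~\ref{secIdeals} with ideals, and
Section~\ref{secPrefix} with codes which are not bifix.

\section{Preliminaries}\label{secPrelim}

We collect here the definitions needed on words, codes and ideals. General
references are \cite{BPR,Sturm}.

\subsection{Words}

Throughout, $A$ is a finite nonempty alphabet, $k=\Card(A)-1$, and $F$ is the
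free group on $A$. The empty word is written $1$. Let $S\subset A^*$ be
factorial, that is, closed under taking factors. Set $S_n=S\cap A^n$ and, for
$w\in S$,
\begin{gather*}
L(w)=\{a\in A\mid aw\in S\},\qquad R(w)=\{b\in A\mid wb\in S\},\\
E(w)=\{(a,b)\in A\times A\mid awb\in S\}.
\end{gather*}
The \emph{extension graph} $G(w)$ is the bipartite graph with sides $L(w)$
and $R(w)$ and with set of edges $E(w)$. We call $S$ a \emph{tree set} if,
for every $w\in S$, the set $E(w)$ is nonempty and $G(w)$ is a tree.
\emph{Tree sets are always assumed to contain $A$.} A tree set is
\emph{uniformly recurrent} if each of its words is a factor of all its long
enough words.

A word $w$ is \emph{bispecial} if $L(w)$ and $R(w)$ both have at least two
elements. It is \emph{ordinary} if some edge of $G(w)$ meets all the others.
When every word of $S$ extends on both sides, the words which are not
bispecial are ordinary, and $G(w)$ is a tree for every ordinary $w$. Sturmian
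(or Arnoux--Rauzy) sets exist on any alphabet with at least two letters. They
are uniformly recurrent and all their words are ordinary
\cite[Example 3.1]{FIB}.

\subsection{Bifix codes}

A \emph{code} is a set $X$ of nonempty words such that every word of $X^*$
has only one factorization in words of $X$. A set of nonempty words is a
\emph{prefix} (resp.\ \emph{suffix}) \emph{code} if none of them is a proper
prefix (resp.\ suffix) of another, and a \emph{bifix code} if it is both. A
prefix (resp.\ bifix) code $X\subset S$ is \emph{$S$-maximal} if it is maximal
among the prefix (resp.\ bifix) codes contained in $S$.

Let $X$ be a bifix code. Let $P_X(w)$ be the set of prefixes of $w$ with no
suffix in $X$. Its cardinality $\delta_X(w)$ is known as the number of parses
of $w$. At most one word of $X$ ends at a given position, so that
\begin{equation}\label{eqDelta}
\delta_X(w)=|w|+1-(\text{number of occurrences in $w$ of words of $X$}).
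\end{equation}
The \emph{$S$-degree} of $X$ is the supremum of $\delta_X$ on $S$.

We say that a bifix code $X\subset S$ is \emph{$S$-complete} if every long
enough word of $S$ has a prefix in $X$ and a suffix in $X$. Such a code is
finite. When $S$ is uniformly recurrent, the $S$-complete bifix codes are
exactly the finite $S$-maximal ones \cite[Theorem 4.2.2]{Sturm}. Completeness
is also the substitute for maximality used in \cite{DP2}.

\subsection{Left ideals}\label{secLeft}

Let $K$ be a nonzero commutative ring and let $K[F]$ be the group algebra. A
\emph{basis} of a left ideal $I$ is a generating family which is left
linearly independent over $K[F]$. We say that $I$ has \emph{codimension} $d$
if $K[F]/I$ is a free $K$-module of rank $d$.

A \emph{polynomial along} a nonempty word $x$ is an element
\[
\sum_{p\text{ prefix of }x}c_p\,p\qquad(c_p\in K)
\]
in which $c_1$ and $c_x$ are invertible. An \emph{$X$-family} is a family
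$(r_x)_{x\in X}$ where each $r_x$ is a polynomial along $x$.

The simplest one is $(x-1)_{x\in X}$. If $H=\langle X\rangle$ is the subgroup
generated by $X$, this family generates the kernel $I_H$ of
$K[F]\to K[F/H]$. Thus the codimension of $I_H$ is the index of $H$. If the
family is a basis of $I_H$, then $X$ is a basis of $H$. Indeed, a nontrivial
relation on $X$ gives a cycle in the graph with edges $g\to gx$, and hence a
linear relation between the elements $g(x-1)$.

\section{Difference equations on the free group}\label{secEq}

In this section, $S$ is a tree set. We describe how the translates of its
words overlap in $F$, and we use this description to solve equations carried
by a bifix code.

\subsection{Trees of segments}

For $g\in F$ and $w\in S$, the \emph{segment} $[g,w]$ is the set of the
points $gp$, where $p$ is a prefix of $w$. This set determines $g$ and $w$.
Its \emph{length} is $|w|$ and its \emph{extremities} are $g$ and $gw$. One
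has $[h,z]\subset[g,w]$ if and only if $w=pzs$ and $h=gp$ for some words
$p,s$.

Let $T_n$ be the graph whose vertices are the segments of length $n$ and
whose edges are the segments of length $n+1$, each edge joining the two
vertices that it contains.

\begin{proposition}\label{propTree}
For every $n\ge0$, the graph $T_n$ is a tree. For every segment $\sigma$ of
length at most $n$, the vertices of $T_n$ containing $\sigma$ form a nonempty
subtree.
\end{proposition}
\begin{proof}
The graph $T_0$ is the Cayley graph of $F$, so the statement holds for $n=0$.
Assume it for $n$. The edges of $T_n$ incident with a vertex $\tau=[g,w]$ are
the $[ga^{-1},aw]$ with $a\in L(w)$ and the $[g,wb]$ with $b\in R(w)$. They
are vertices of $T_{n+1}$. Together with the edges $[ga^{-1},awb]$, where
$(a,b)\in E(w)$, they form a subgraph $G_\tau$ of $T_{n+1}$ isomorphic to the
tree $G(w)$. The graph $T_{n+1}$ is the union of the $G_\tau$.

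If $U$ is a subtree of $T_n$, the union $G_U$ of the $G_\tau$ for $\tau\in U$
is a tree. For finite $U$ this follows by induction: if $\tau\notin U$ is
adjacent to $U$, exactly one edge of $T_n$ joins $\tau$ to $U$, so that
$G_\tau$ meets $G_U$ in exactly one vertex. An infinite $U$ is an increasing
union of finite subtrees.

With $U=T_n$, we obtain that $T_{n+1}$ is a tree. If $\sigma$ has length at
most $n$, let $U$ be formed by the vertices of $T_n$ containing it. An edge
of $T_n$ contains $\sigma$ if and only if it is incident with a vertex of
$U$. Thus the vertices of $T_{n+1}$ containing $\sigma$ are those of $G_U$.
If $\sigma$ has length $n+1$, it is the only such vertex.
\end{proof}

The group $F$ acts freely on $T_n$ by left translation. The quotient is the
\emph{Rauzy graph} $\Gamma_n$, with vertices $S_n$ and edges $S_{n+1}$,
viewed here as undirected. It is finite and connected, and all its degrees
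are at least $2$. Therefore
\begin{equation}\label{eqBridge}
\parbox{0.8\textwidth}{every edge of $\Gamma_n$ either lies on a cycle, or
separates $\Gamma_n$ into two parts which both contain a cycle.}
\end{equation}

\subsection{The Initial Value Theorem}

Let $X\subset S$ be a bifix code and let $\Omega$ be a nonempty set. An
\emph{equation} on a segment $\sigma$ is a condition on the maps
$\sigma\to\Omega$ with the following property: for either extremity $e$ of
$\sigma$, every map $\sigma\setminus\{e\}\to\Omega$ has exactly one extension
satisfying the condition. A \emph{system of shape $X$} consists of one
equation on $[g,x]$ for each $g\in F$ and $x\in X$. The equations may depend
on $g$ in any way. A \emph{solution on} $Z\subset F$ is a map $Z\to\Omega$
satisfying the equations whose segments lie in $Z$.

We call the next statement the Initial Value Theorem. The gluing along a tree
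used in its proof is a familiar device for acyclic hypergraphs \cite{BFMY}.

\begin{theorem}\label{thIVT}
Let $S$ be a tree set, let $X\subset S$ be a finite bifix code, and consider
a system of shape $X$.
\begin{enumerate}
\item[\rm(i)] For $w\in S$, every map $P_X(w)\to\Omega$ extends to a solution
on $F$.
\item[\rm(ii)] If $X$ is $S$-complete, its $S$-degree $d$ is finite. For all
long enough $w\in S$, one has $\delta_X(w)=d$ and the extension is unique.
\item[\rm(iii)] If $X$ is not $S$-complete, there is an infinite set
$Z\subset F$ such that every map $Z\to\Omega$ extends to a solution on $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call \emph{step} the passage from a segment $\sigma$ to a segment
$\sigma'=\sigma\cup\{e\}$ with one more point. Since $X$ is bifix, at most
one equation lies in $\sigma'$ and not in $\sigma$, and $e$ is an extremity
of its segment. If there is such an equation, every solution on $\sigma$
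extends uniquely to $\sigma'$. Otherwise it extends with an arbitrary value
at $e$, and we say that the step is \emph{free}.

(i) Adding the prefixes of $w$ one at a time, we see that every map
$P_X(w)\to\Omega$ extends uniquely to a solution on $[1,w]$. Let $n\ge|w|$ be
at least the length of every word of $X$. Extend this solution to a vertex of
$T_n$ containing $[1,w]$, and take this vertex as the root.

We define a solution $f_\sigma$ on every vertex $\sigma$ by induction on the
distance to the root. If an edge $\sigma'$ joins $\sigma$ to a child $\tau$,
we extend $f_\sigma$ to a solution on $\sigma'$ and let $f_\tau$ be its
restriction to $\tau$. The maps attached to adjacent vertices agree on their
common points. By Proposition~\ref{propTree}, the vertices containing a given
point form a nonempty subtree. Hence the $f_\sigma$ are the restrictions of a
single map $f:F\to\Omega$. Every $[g,x]$ is contained in a vertex, so $f$ is
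a solution.

(ii) Let $n$ be so large that, in addition, every word of $S_{n+1}$ has a
prefix and a suffix in $X$. No step from a vertex of $T_n$ to an incident
edge is free. Since $T_n$ is connected, a solution on $F$ is determined by
its restriction to $[1,w]$, for any $w\in S_n$. This proves uniqueness. By
\eqref{eqDelta}, erasing the first or the last letter of a word of $S_{n+1}$
does not change $\delta_X$. Thus $\delta_X$ is constant on $S_n\cup S_{n+1}$
for all large $n$. As $\delta_X(w)\le\delta_X(wa)$ for every letter $a$, this
constant is the $S$-degree.

(iii) Fix $n\ge1$ at least equal to the length of every word of $X$. Some
word of $S_{n+1}$ has no prefix in $X$ or no suffix in $X$. It is an edge
$\eta$ of $\Gamma_n$, which we orient so that the step from the origin of any
lift of $\eta$ to this lift is free. By \eqref{eqBridge}, there is an
infinite path in $\Gamma_n$, without backtracking, which crosses $\eta$
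infinitely often in this direction. It lifts to a ray of $T_n$, whose origin
we take as the root.

Let $Z$ be the set of points added by the free steps along the ray. Such a
point belongs to a vertex of the ray and not to the preceding one. By
Proposition~\ref{propTree}, it belongs to no earlier vertex. These points are
therefore distinct, and the construction in (i) allows us to prescribe their
values.
\end{proof}

In particular, if $X$ is $S$-complete of $S$-degree $d$ and $\Omega$ is
finite, every system of shape $X$ has exactly $\Card(\Omega)^d$ solutions.

\section{Ideals of finite codimension}\label{secIdeals}

This section contains the main result (Theorem~\ref{thMain}) and the
resulting description of all left ideals of finite codimension
(Theorem~\ref{thNormal}). Reversing the words gives the corresponding
statements for right ideals.

\subsection{Finite codimension basis property}

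The following is the Finite Codimension Basis Theorem.

\begin{theorem}\label{thMain}
Let $S$ be a tree set and let $X\subset S$ be a bifix code. Let
$(r_x)_{x\in X}$ be any $X$-family over a nonzero commutative ring $K$, and
let $I$ be the left ideal of $K[F]$ that it generates. Then $(r_x)_{x\in X}$
is a basis of $I$, and the following conditions are equivalent for every
integer $d\ge1$.
\begin{enumerate}
\item[\rm(i)] $X$ is $S$-complete of $S$-degree $d$.
\item[\rm(ii)] $I$ has codimension $d$.
\end{enumerate}
When they hold, $P_X(w)$ is a $K$-basis of $K[F]/I$ for all long enough
$w\in S$. If $X$ is not $S$-complete, the $K$-module $K[F]/I$ is not finitely
generated.
\end{theorem}

The proof is given in Section~\ref{secProof}. Taking $r_x=x-1$ and using
Section~\ref{secLeft}, we obtain the following statement. For uniformly
recurrent $S$, it is the Finite Index Basis Theorem of \cite{FIB}.

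\begin{corollary}\label{corGroup}
In any tree set $S$, a bifix code is a basis of a subgroup of index $d$ of
$F$ if and only if it is $S$-complete of $S$-degree $d$.
\end{corollary}

The tree condition cannot be dropped: if $S$ is biextendable and $S_n$ is a
basis of $\langle A^n\rangle$ for all $n\ge1$, then $S$ is a tree set
\cite[Proposition 4.10]{FIB}. The next examples concern the other hypotheses.

\begin{example}
Without recurrence, completeness cannot be replaced by maximality. In the
tree set $S=a^*b^*$, the bifix code $\{aa,b\}$ is $S$-maximal of $S$-degree
$2$ (compare \cite{DP2}). It generates a subgroup of infinite index.
\end{example}

\begin{example}
If a set $X$ of nonempty words is not bifix, some $X$-family generates the
whole algebra. Let $x\in X$, let $u$ be nonempty, and take $r_x=x-1$. If
$xu\in X$, take $r_{xu}=xu+x-1$. If $ux\in X$, take $r_{ux}=ux-u+1$. In
either case the ideal contains an element of $F$.
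\end{example}

\begin{example}\label{exNotFormal}
It is not enough that $X$ be a bifix code and a basis of a subgroup of index
$d$. The bifix code $X=\{ab,acb,acc\}$ is a well-known basis of the free
group on $\{a,b,c\}$ (see \cite{MBD}). Over a field, consider the $X$-family
\[
ab-1,\qquad acb-1,\qquad acc-a-1.
\]
On $M=K[t]/((t-1)(t^2-1))$, let $c$ act as multiplication by $t$, let $b$ act
as a linear bijection sending $1$ to $t^2-1$, and let $a$ act as $b^{-1}$.
The three polynomials annihilate the generator $1$ of $M$. They therefore
generate a left ideal of codimension at least $3$.
\end{example}

\subsection{Proof of the Finite Codimension Basis Theorem}\label{secProof}

We keep the notation of Theorem~\ref{thMain}. Let $\Omega$ be a $K$-module,
and identify the maps $F\to\Omega$ with the $K$-linear maps $K[F]\to\Omega$.
The extreme coefficients of $r_x$ being invertible, the conditions
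\begin{equation}\label{eqLinear}
f(gr_x)=\beta(g,x)\qquad(g\in F,\ x\in X)
\end{equation}
form a system of shape $X$, for any map $\beta:F\times X\to\Omega$.

The next lemma is a linear form of the Freeness and Saturation Theorems of
\cite{ACT}.

\begin{lemma}\label{lemIndep}
The elements $gr_x$, for $(g,x)\in F\times X$, are linearly independent over
$K$. For every $w\in S$, the set $P_X(w)$ is linearly independent over $K$
modulo $I$.
\end{lemma}
\begin{proof}
A relation of either kind involves only finitely many $r_x$. Replacing $X$ by
a finite subset containing these words $x$, and all words of $X$ which are
factors of $w$, we may assume that $X$ is finite. By Theorem~\ref{thIVT}(i),
the system \eqref{eqLinear} with $\Omega=K$ has a solution for every $\beta$.
This gives the first assertion. For $\beta=0$, it has solutions with
arbitrary values on $P_X(w)$. These are linear forms vanishing on $I$, which
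gives the second one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
By Lemma~\ref{lemIndep}, the $r_x$ form a basis of $I$. Set $V=K[F]/I$. For
$\beta=0$, the solutions of \eqref{eqLinear} are the $K$-linear maps
$V\to\Omega$.

Suppose that $X$ is $S$-complete of $S$-degree $d$, and let $w\in S$ be long
enough. By Theorem~\ref{thIVT}(ii), where the required length depends only on
$S$ and $X$, every map from $P_X(w)$ to a $K$-module extends uniquely to a
linear map on $V$. Hence $V$ is free on the $d$ elements of $P_X(w)$.

It remains to prove that $X$ is $S$-complete whenever $V$ is finitely
generated over $K$. The implication from (ii) to (i) will follow, since the
rank of a free $K$-module is well defined. Reducing modulo a maximal ideal of
$K$, we may assume that $K$ is a field and that $V$ has finite dimension.

The left ideal $I$ is then finitely generated. Indeed, let $B$ be a finite
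subset of $F$ containing $1$ and spanning $V$. For $a\in A\cup A^{-1}$ and
$b\in B$, choose an element of $I$ in $ab+KB$, where $KB$ is the span of $B$.
These elements generate a left ideal $J\subset I$ with $K[F]=J+KB$, and thus
$I/J$ has finite dimension.

Consequently finitely many $r_x$ generate $I$. Since the $r_x$ form a basis,
$X$ is finite. If it were not $S$-complete, Theorem~\ref{thIVT}(iii) would
give an infinite subset of $F$ which is linearly independent in $V$, a
contradiction.
\end{proof}

\subsection{The Normal Form Theorem}

From now on $K$ is a field. An $X$-family is \emph{reduced} if it has the
form
\begin{equation}\label{eqReduced}
r_x=x-\sum_{p\in P_X(x)}c_{x,p}\,p,\qquad c_{x,1}\ne0 .
\end{equation}
We call the next result the Normal Form Theorem.

\begin{theorem}\label{thNormal}
Let $S$ be a uniformly recurrent tree set and let $d\ge1$. Consider the pairs
formed of a finite $S$-maximal bifix code $X$ of $S$-degree $d$ and of a
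reduced $X$-family. Sending such a pair to the left ideal generated by the
family defines a bijection onto the set of left ideals of codimension $d$ of
$K[F]$.
\end{theorem}

The code will consist of the minimal words along which the ideal contains a
polynomial. For a single sequence of vectors, this is the construction of the
bounded affine permutation of a matrix in \cite{KLS}.

\begin{proof}
The map is well defined by Theorem~\ref{thMain}. Let $I$ be a left ideal of
codimension $d$ and set $V=K[F]/I$.

We first show that long segments span $V$. The dimension $\rho(w)$ of the
subspace of $V$ spanned by $[g,w]$ does not depend on $g$. Thus
$\rho(u)\le\rho(w)$ whenever $u$ is a factor of $w$. By uniform recurrence,
there is an $n$ such that $\rho$ takes its maximal value on all words of $S$
of length at least $n$. Every edge of $T_n$ then spans the same subspace as
each of its two vertices. Since $T_n$ is connected and its vertices cover
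$F$, this subspace is $V$. Hence $\rho(w)=d$ for $|w|\ge n$.

Let $D$ be the set of nonempty words of $S$ along which $I$ contains a
polynomial. We use the following remark.
\begin{itemize}
\item[$(*)$] Let $r\in I$ be a nonzero combination of prefixes of a word of
$S$. Let $p$ be the shortest and $pz$ the longest prefix appearing in $r$.
Then $z\in D$.
\end{itemize}
Indeed, $z\ne1$ because $I$ contains no invertible element, and $p^{-1}r$ is
a polynomial along $z$.

A word $x\in D$ has a proper prefix in $D$ if and only if it has a proper
suffix in $D$. To see this, let $r,r'\in I$ be polynomials along $x$ and
along a shorter word $y$. If $y$ is a prefix of $x$, choose $\lambda$ so that
$1$ does not appear in $r-\lambda r'$. Since $x$ still appears, $(*)$ gives a
proper suffix of $x$ in $D$. If $x=uy$, choose $\lambda$ so that $x$ does not
appear in $r-\lambda ur'$. Since $1$ still appears, $(*)$ gives a proper
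prefix of $x$ in $D$.

The words of $D$ with no proper suffix in $D$ thus form a bifix code $X$. By
$(*)$, a word of $S$ is congruent modulo $I$ to a combination of its proper
prefixes if and only if it has a suffix in $D$, that is, a suffix in $X$.
Hence $P_X(w)$ is a basis of the subspace spanned by $[1,w]$, and
$\delta_X(w)=\rho(w)$ for all $w\in S$. If $|w|>n$, erasing the first or the
last letter of $w$ does not change $\delta_X(w)=d$. By \eqref{eqDelta}, $w$
has a prefix and a suffix in $X$. So $X$ is $S$-complete of $S$-degree $d$.

Writing $x\in X$ in the basis $P_X(x)$, we obtain $r_x\in I$ of the form
\eqref{eqReduced}. Here $c_{x,1}\ne0$ by $(*)$, since $x$ has no proper
suffix in $D$. By Theorem~\ref{thMain}, the $r_x$ generate a left ideal of
codimension $d$. It is contained in $I$, and so equal to $I$.

Finally, suppose that $I$ is generated by a $Y$-family, where $Y\subset S$ is
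a bifix code. A word with a suffix in $Y$ is congruent to a combination of
its proper prefixes. Thus $P_Y(w)$ spans the same subspace as $[1,w]$, and
$\delta_Y=\rho=\delta_X$ on $S$ by Lemma~\ref{lemIndep}. By \eqref{eqDelta},
every word of $S$ contains as many occurrences of words of $Y$ as of words of
$X$. An induction on the length gives $Y=X$. The coefficients in
\eqref{eqReduced} are unique because $P_X(x)$ is independent modulo $I$.
\end{proof}

Thus $S$ defines a map $I\mapsto\langle X\rangle$ from the left ideals of
codimension $d$ to the subgroups of index $d$. This gives a structural
counterpart to the observation of Bacher and Reutenauer \cite{BR} that, on
two letters, the number of such ideals over a field with $q$ elements is a
$q$-analogue of the number of such subgroups.

\begin{example}
Let $S$ be the Fibonacci set. Its $S$-maximal bifix codes of $S$-degree $2$
are $\{aa,ab,ba\}$, $\{a,bab,baab\}$ and $\{b,aa,aba\}$. A left ideal of
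codimension $2$ therefore has exactly one basis in the list
\[
\begin{array}{lll}
aa-\alpha a-\lambda,& ab-\beta a-\mu,& ba-\gamma b-\nu;\\
a-\lambda,& bab-\beta b-\mu,& baab-\gamma b-\nu;\\
b-\lambda,& aa-\beta a-\mu,& aba-\gamma a-\nu,
\end{array}
\]
and all values of the parameters with $\lambda\mu\nu\ne0$ occur. Over a field
with $q$ elements, this makes $(q-1)^3(q^3+2q^2)$ ideals, as predicted by
\cite{BR}.
\end{example}

\subsection{A converse of the Normal Form Theorem}

Uniform recurrence plays no role in Theorem~\ref{thMain}, but it is necessary
in Theorem~\ref{thNormal}, even for the ideals coming from subgroups.

\begin{proposition}\label{propConverse}
Let $S$ be a tree set which is not uniformly recurrent. There is a subgroup
$H$ of finite index such that $I_H$ is not generated by an $X$-family for any
bifix code $X\subset S$.
\end{proposition}
\begin{proof}
There are a nonempty $u\in S$ and an infinite set $W\subset S$ of words not
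having $u$ as a factor. Set $n=|u|-1$. We may assume that the words of $W$
are longer than $n$. They define paths in $\Gamma_n$ avoiding the edge $u$.
We may also assume that $u$ lies on a cycle. Otherwise, by \eqref{eqBridge},
infinitely many of these paths stay on one side of $u$. We keep these paths
and replace $u$ by an edge of a cycle on the other side.

Since $T_n$ is a tree, there is an integer function $\theta$ on its vertices
which increases by $1$ along each edge $[g,u]$, read from left to right, and
does not change along the other edges. The difference
$\varphi(g)=\theta(g\sigma)-\theta(\sigma)$ does not depend on the vertex
$\sigma$, so it defines a morphism $\varphi:F\to\mathbb Z$. Lifting a cycle
through $u$ shows that $\varphi$ is onto.

For $w\in W$, the function $\theta$ is constant on the vertices contained in
$[1,w]$. Since $\theta([p,z])=\varphi(p)+\theta([1,z])$ and $S_n$ is finite,
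there is an integer $M$ such that $|\varphi(p)|\le M$ for all prefixes $p$ of
all words of $W$. Set $H=\varphi^{-1}((2M+2)\mathbb Z)$. The prefixes of a
word of $W$ miss a coset of $H$, and so do not span $K[F]/I_H$. By
Theorem~\ref{thMain}, no $X$-family generates $I_H$.
\end{proof}

\section{Prefix codes}\label{secPrefix}

We now return to subgroups and weaken the bifix condition. In this section,
$S$ is a uniformly recurrent tree set.

\subsection{The Prefix Basis Theorem}

Let $X$ be a finite code. An \emph{interpretation} of a word $w$ is a
factorization $w=sx_1\cdots x_mp$, where $x_i\in X$, $s$ is a proper suffix
of a word of $X$, and $p$ is a proper prefix of a word of $X$. Its
\emph{cuts} are the positions $|sx_1\cdots x_i|$ for $0\le i\le m$. Two
interpretations are \emph{disjoint} if they have no cut in common. The
\emph{$S$-degree} of $X$ is the largest $d$ such that every word of $S$
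longer than the words of $X$ has $d$ pairwise disjoint interpretations.

If $X$ is prefix, two interpretations are disjoint exactly when their last
terms $p$ differ. If $X$ is an $S$-complete bifix code, these terms are all
the suffixes of $w$ with no prefix in $X$. There are $\delta_X(w)$ of them by
\eqref{eqDelta}, so the two definitions of the $S$-degree agree.

The following is the Prefix Basis Theorem. Recall that $k=\Card(A)-1$.

\begin{theorem}\label{thPrefix}
Let $S$ be a uniformly recurrent tree set and let $X$ be a finite $S$-maximal
prefix code of $S$-degree $d$. Then $\Card(X)\ge dk+1$, and the index of
$\langle X\rangle$ is finite and divides $d$. Moreover, the following
conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Card(X)\le dk+1$.
\item[\rm(ii)] $X$ is a basis of $\langle X\rangle$.
\item[\rm(iii)] $X$ is a basis of a subgroup of index $d$.
\end{enumerate}
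\end{theorem}

The lower bound on $\Card(X)$ goes back to Perrin \cite{Perrin}. We prove it
again because we need the case of equality. For bifix codes, condition (i)
always holds, by the Cardinality Theorem of \cite{FIB}. A symmetric statement
holds for suffix codes. The next example shows that one cannot go on to
arbitrary codes.

\begin{example}\label{exCode}
We construct a uniformly recurrent tree set $S$ on six letters and a code
$X\subset S$ of $S$-degree $d\ge2$ which has ten elements and generates $F$.
Thus $\Card(X)<dk+1$, and $X$ is not a basis of $\langle X\rangle$.

Let $A=\{a,b,c_0,c_1,c_2,c_3\}$, $u=ababa$, $v=abababa$ and $w=uu$. Let $S'$
be a Sturmian set on six letters, and let $f$ be the morphism sending these
letters to
\begin{gather*}
c_0u,\qquad c_0vc_1v,\qquad c_0vc_1vc_1v,\\
c_0wc_2wc_3w,\qquad c_0wc_2wc_2wc_3w,\qquad c_0wc_2wc_3wc_3w.
\end{gather*}
The set $S$ of factors of $f(S')$ is uniformly recurrent.

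Let us check that $S$ is a tree set. A word of $S$ containing $c_0$ is
uniquely written $z=sf(t)c_0p$, with $t\in S'$ and no $c_0$ in $s$ or $p$.
One has $(\ell,r)\in E(z)$ if and only if, for some $(i,j)\in E(t)$, the word
$\ell s$ is a suffix of $f(i)$ and $c_0pr$ is a prefix of $f(j)c_0$. Thus
$G(z)$ is obtained from $G(t)$ by deleting vertices, and merging vertices on
the same side. Since $t$ is ordinary, so is $z$.

The extensions of the words without $c_0$ are read in the six words
$f(i)c_0$. The bispecial ones are $u$, $v$, $w$ and the ordinary words
\[
1,\quad a,\quad aba,\quad vc_1v,\quad wc_2w,\quad wc_3w,\quad wc_2wc_3w.
\]
Writing $\ell r$ for $(\ell,r)$, we have
\begin{align*}
E(u)&=\{c_0c_0,\ c_0b,\ c_1b,\ bc_0,\ bc_1,\ c_0a,\ c_2a,\ c_3a,\
ac_0,\ ac_2,\ ac_3\},\\
E(v)&=\{c_0c_1,\ c_1c_1,\ c_1c_0\},\\
E(w)&=\{c_0c_2,\ c_2c_2,\ c_2c_3,\ c_3c_3,\ c_3c_0\},
\end{align*}
and these three graphs are trees.

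Let $X$ consist of the code $Y=\{a,aba\}$ and of the words
\[
\begin{array}{ll}
x_0=ba\,c_0\,aba,& y_0=c_0\,abab,\\
x_1=baba\,c_1\,ab,& y_1=c_1\,abababa,\\
x_2=baababa\,c_2\,aba,\qquad& y_2=ba\,c_2\,ababaab,\\
x_3=baababa\,c_3\,ab,& y_3=c_3\,ababaababa.
\end{array}
\]
Clearly $X\subset S$ and $\langle X\rangle=F$. Every word of $S$ longer than
the words of $X$ has one interpretation using $Y$ and the $x_i$, and another
using $Y$ and the $y_i$. The table shows their cuts between two consecutive
letters $c_i,c_j$. They are disjoint, so $d\ge2$.
\[
\begin{array}{c|l|l}
i,j&\text{with the }x_i&\text{with the }y_i\\ \hline
0,0& aba|ba& abab|a|\\
0,1& aba|baba& abab|aba|\\
1,1& ab|a|baba& abababa|\\
1,0& ab|aba|ba& abababa|\\
0,2& aba|baababa& abab|a|aba|ba\\
2,2& aba|baababa& ababaab|a|ba\\
2,3& aba|baababa& ababaab|aba|\\
3,3& ab|a|baababa& ababaababa|\\
3,0& ab|aba|aba|ba& ababaababa|
\end{array}
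\]

It remains to see that $X$ is a code. Suppose that a word has two
factorizations. Since $Y$ is a code, some occurrence of a letter $c_i$ is
covered by $x_i$ in one and by $y_i$ in the other. Consider the last such
occurrence. There, $y_i$ extends beyond $x_i$ by the word $t_i$, where
\[
t_0=b,\qquad t_1=ababa,\qquad t_2=baab,\qquad t_3=abaababa.
\]
The next factor outside $Y$, if there is one, starts at the same position in
both factorizations. Hence $t_i$ is a prefix of a word of $Y^*$. This is
impossible, since no word of $Y^*$ begins with $b$ or contains $bab$.
\end{example}

\subsection{Proof of the Prefix Basis Theorem}

An \emph{automaton} is here a finite set $Q$ of states with partial maps
$q\mapsto q\cdot a$ for $a\in A$, at least one letter being defined at each
state. We view it as a labeled graph and call \emph{excess} its number of
edges minus its number of states. The \emph{rank} of a word $w$ is
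$\Card(Q\cdot w)$. It is at most the rank of any factor of $w$. The
\emph{$S$-rank} of the automaton is the least rank $d$ of a word of $S$.

By uniform recurrence, there is an $n$ such that all words of $S$ of length
at least $n$ have rank $d$. This has two consequences.
\begin{enumerate}
\item[(a)] If $w\in S_n$ and $b\in R(w)$, then $b$ is defined and injective
on $Q\cdot w$.
\item[(b)] If $w\in S_n$ is a suffix of $z\in S$, then $Q\cdot z=Q\cdot w$.
\end{enumerate}

\begin{lemma}\label{lemFold}
An automaton of $S$-rank $d$ has excess at least $dk$. Suppose that $k\ge1$,
that the excess is $dk$, and that $p\cdot a=q\cdot a$ for two states
$p\ne q$. Merging $p$ with $q$, together with their edges labeled $a$, gives
an automaton of $S$-rank $d$ and excess $dk$.
\end{lemma}
\begin{proof}
Let $B_m$ be the bipartite graph with sides $S_m$ and $A$ in which $w$ is
joined to the letters of $R(w)$. The graph $B_0$ is a star, and $B_{m+1}$ is
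obtained from $B_m$ by replacing the star centered at each $w\in S_m$ by the
tree $G(w)$. Thus every $B_m$ is a tree. Counting its edges gives
$\sum_{w\in S_m}(\Card(R(w))-1)=k$.

Take $n$ as above. For a state $q$, let $A_q$ be the set of letters defined
at $q$, and let $W_q=\{w\in S_n\mid q\in Q\cdot w\}$. Let $C_q$ be the
subgraph of $B_n$ induced by $W_q$ and $A_q$. It is a nonempty forest, and by
(a) it contains all edges of $B_n$ incident with $W_q$. Hence
\[
\sum_{w\in W_q}(\Card(R(w))-1)\le\Card(A_q)-1,
\]
with equality if and only if $C_q$ is connected. Each $w\in S_n$ lies in
exactly $d$ sets $W_q$. Summing over $q$, we find that the excess is at least
$dk$.

Under the further hypotheses, $C_p$ and $C_q$ are subtrees of $B_n$. Their
intersection is thus a subtree containing the letter $a$. By (a), it contains
no neighbor of $a$. Therefore $A_p\cap A_q=\{a\}$ and
$W_p\cap W_q=\emptyset$. The first equality shows that the merge gives an
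automaton with one state and one edge fewer, and so with excess $dk$. The
second one, with (b), shows that no long word $z\in S$ has both $p$ and $q$
in $Q\cdot z$. So the new $S$-rank $d'$ is at least $d$. Since $d'k\le dk$ by
the first assertion, we have $d'=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thPrefix}]
If $A=\{a\}$, then $X=\{a^d\}$ and there is nothing to prove. Assume
$k\ge1$. Consider the literal automaton of $X$. Its set of states $Q$ is the
set of proper prefixes of the words of $X$. One has $p\cdot a=pa$ if
$pa\in Q$, and $p\cdot a=1$ if $pa\in X$. The excess is $\Card(X)-1$, and the
closed paths at $1$ labeled by the words of $X$ form a basis of the
fundamental group of this graph.

If $w$ is longer than the words of $X$, then $Q\cdot w$ is the set of last
terms of its interpretations. So the $S$-rank is $d$. Since $X$ is
$S$-maximal, every word of $S$ is a prefix of a word of $X^*$, whence
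$d\ge1$. Lemma~\ref{lemFold} gives $\Card(X)\ge dk+1$.

Set $H=\langle X\rangle$, and note that $H(q\cdot a)=Hqa$ whenever $q\cdot a$
is defined. With $n$ as above, attach to a vertex $[g,w]$ of $T_n$ the
multiset of the $d$ cosets
\[
Hq(gw)^{-1},\qquad q\in Q\cdot w.
\]
By (a) and (b), adjacent vertices have the same multiset. It is thus the same
for all vertices. Replacing $g$ by $hg$ multiplies it on the right by
$h^{-1}$, so it is invariant under $F$. Hence all right cosets of $H$ appear
in it with the same multiplicity, and the index $e$ of $H$ divides $d$.

Assume (ii). Schreier's formula gives $\Card(X)=ek+1$. Since $e\le d$ and
$\Card(X)\ge dk+1$, we obtain $e=d$, which is (iii). The same formula shows
that (iii) implies (i).

Finally, assume (i), so that the excess is $dk$. Apply Lemma~\ref{lemFold}
repeatedly until every letter acts injectively. Each merge folds two edges
with the same terminal state and distinct initial states. It therefore
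induces an isomorphism of fundamental groups, compatible with the labels. In
the final automaton, a nonempty path without backtracking has a nonempty
reduced label, so the labeling embeds the fundamental group in $F$ (see
\cite{Stallings}). The same is then true of the literal automaton. Thus $X$
is a basis of $H$, which is (ii).
\end{proof}

\end{document}
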